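\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{mainA}{Theorem~\ref{thrm:ball}}
\newtheorem*{mainB}{Theorem~\ref{thrm:ball-asph}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\oo}{\mathfrak o}
\newcommand{\db}{\bar\partial}
\newcommand{\asph}{\mathrm{asph}}

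\title{Regular Coisotropics, Minimal Action, and the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regular coisotropic capacities of Swoboda and Ziltener measure a domain in $\C^n$ by the minimal actions of the closed regular coisotropic submanifolds of dimension $d$ which it contains. We compute all of these capacities for the unit ball: the value is $\pi/2$ whenever $n\le d\le 2n-2$. We also compute the capacities obtained by allowing only aspherical leaves, or only toric leaves. Here the value is $\pi/\lceil n/(d-n+1)\rceil$, which extends to every dimension $d$ the value $\pi/n$ found by Cieliebak and Mohnke for lagrangian tori.

The lower bounds come from lifting round spheres through symplectic reductions. The upper bounds come from a Borsuk--Ulam argument for perturbed holomorphic discs with boundary on the graph of the reduction map, and need neither gluing nor virtual techniques.
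\end{abstract}

\section{Introduction}

Suppose that $N$ is a closed coisotropic submanifold of $\C^n$ which is \emph{regular}, meaning that its characteristic leaves are the fibers of a fiber bundle. Each loop contained in a leaf encloses a symplectic area, and the infimum of the positive areas so obtained is the \emph{minimal action} $A(N)$. Closed lagrangian submanifolds and round spheres are the two extreme examples. We consider two questions:
\begin{itemize}
\item How large can $A(N)$ be if $N$ has dimension $d$ and lies in the unit ball?
\item How does the answer change if the leaves are required to be tori?
\end{itemize}
The first asks for the value on the ball of the \emph{regular coisotropic capacity} $\cA^d$ introduced by Swoboda and Ziltener \cite{SZ}. For $d=n$, the second asks for the lagrangian capacity of Cieliebak and Mohnke \cite{CM}. In this paper we answer both questions for all $n$ and $d$.

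A first approach is to compare $A(N)$ with the energy needed to displace $N$. By a theorem of Ziltener \cite{Z1} this gives $A(N)\le\pi$, and round spheres show that the bound is optimal for $d=2n-1$. In the other direction, the examples in \cite{SZ} give the lower bound $\pi/2$ for $d=n$ and $d=2n-2$, and the lower bound $\pi/3$ for the dimensions in between. To our knowledge these are the best bounds in the literature. Ziltener \cite{Z2} later proved the upper bound $\pi/2$ in $\CP^n$. That result does not transfer to the ball, since embedding the ball in $\CP^n$ creates new discs and can decrease the minimal action. For lagrangian tori, Cieliebak and Mohnke obtained the sharp value $\pi/n$ by neck stretching.

Displacement arguments detect one holomorphic bubble, whereas a sharp bound has to account for several. To count them we use the rotational symmetry of the disc. We now outline the paper and state the main results.

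\subsection{Regular Coisotropic Submanifolds}
The graph of the projection from $N$ to its leaf space $Q$ is a lagrangian submanifold of $\C^n\times\overline Q$. Ziltener \cite{Z1} introduced this graph into the study of minimal actions; see \cite{GZ} for a recent development of his method. In Section~\ref{sec:regular} we associate to each disc with boundary on the graph a point in a circle bundle over $Q$. Rotating the disc turns this point at a speed proportional to the area of the disc.

\subsection{Examples via Reduction}
In Section~\ref{sec:examples} we place a round sphere in a symplectic quotient of $\C^n$ and take its preimage. This is a coisotropic version of the construction of twist tori by Chekanov and Schlenk \cite{CS}. The sphere is moved off the singularities of the quotient by a device due to Traynor \cite{T}.

\subsection{Discs on the Reduction Relation}
In Section~\ref{sec:discs} we study the inhomogeneous Cauchy--Riemann equation of Gromov \cite{G}, together with an energy estimate of the kind used by Sikorav \cite{Si} for rational lagrangians. The limits of null-homotopic solutions are sorted into levels according to their area. We bound the number of levels from below by a cohomological index argument, in the spirit of Fadell--Rabinowitz \cite{FR} and Ekeland--Hofer \cite{EH}. The standard results that we quote are stated in Appendix~\ref{app}.

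\subsection{Capacities}
The resulting upper bounds match the examples. Let $B^{2n}$ be the open unit ball, and let $\cA^d_{\asph}$ be defined like $\cA^d$ but using only submanifolds with aspherical leaves. In Section~\ref{sec:cap} we prove:

\begin{mainA}
For $n\le d\le 2n-2$ we have $\cA^d(B^{2n})=\pi/2$.
\end{mainA}

\begin{mainB}
For $n\le d\le 2n-1$ we have
\[
\cA^d_{\asph}(B^{2n})=\frac{\pi}{\lceil n/(d-n+1)\rceil}.
\]
The value is the same if the leaves are required to be tori.
\end{mainB}

We deduce a sharp obstruction to presymplectic embeddings, as well as bounds for ellipsoids and for $\CP^n$. Section~\ref{sec:further} records two questions which remain.

\subsection*{Notation and Conventions}
A closed manifold is compact, nonempty and without boundary. A connected manifold is \emph{aspherical} if its homotopy groups $\pi_i$ vanish for $i\ge2$. On $\C^n$ we use $\lambda=\frac12\operatorname{Im}\sum\bar z_i\,dz_i$ and $\omega=d\lambda$, and we put
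\[
B^{2n}(R)=\{\pi|z|^2<R\},\qquad S^{2n-1}(a)=\{\pi|z|^2=a\},
\]
so that $B^{2n}=B^{2n}(\pi)$. The closed unit disc is $D$, with coordinate $\zeta$, and we identify $\partial D$ with $\R/\Z$. A bar over a symplectic manifold reverses the sign of its form. For a coisotropic submanifold of $\C^n$ we always write
\[
d=n+m\ \text{ for the dimension},\qquad c=n-m\ \text{ for the codimension}.
\]
The leaves then have dimension $c$, and the leaf space has dimension $2m$.

\section{Regular Coisotropic Submanifolds}\label{sec:regular}

In this section we define the capacities and relate discs on the reduction relation to loops in the leaves.

\subsection{Actions of Leafwise Loops}

\begin{defn}
A closed coisotropic submanifold $N\subset\C^n$ is \emph{regular} if the leaves of $\ker(\omega|_N)$ are the fibers of a surjective submersion $q:N\to Q$ onto a manifold $Q$.
\end{defn}

In this case $q$ is a fiber bundle, and $Q$ carries a symplectic form $\omega_Q$ with $q^*\omega_Q=\omega|_N$. A \emph{leafwise loop} is a smooth map $\gamma:\R/\Z\to N$ with image in one leaf, and its \emph{action} is $\int_\gamma\lambda$. Let $\Gamma(N)\subset\R$ be the set of all such actions.

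\begin{defn}
The \emph{minimal action} of $N$ is $A(N)=\inf\big(\Gamma(N)\cap(0,\infty)\big)$, where $\inf\emptyset=\infty$. For a convex open set $U\subset\C^n$, the number $\cA^d(U)$ is the supremum of $A(N)$ over all closed regular coisotropic submanifolds $N\subset U$ of dimension $d$. The supremum over those with aspherical leaves is $\cA^d_{\asph}(U)$.
\end{defn}

\begin{lem}\label{lem:group}
If $N$ is connected, then $\Gamma(N)$ is the group of periods of $\lambda$ on any one leaf.
\end{lem}

\begin{proof}
The leaves are isotropic, so $\lambda$ is closed on each of them. Using local trivializations of $q$, a loop in one leaf can be moved through leafwise loops into any other leaf. The cylinder swept out projects to a path in $Q$, so $q^*\omega_Q$ vanishes on it, and the action is unchanged by Stokes' theorem.
\end{proof}

For the rest of this section, $N$ is connected.

\subsection{The Reduction Relation}
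Let $W=\C^n\times\overline Q$, with symplectic form $\Omega=\omega\oplus(-\omega_Q)$. The \emph{reduction relation}
\[
L=\{(z,q(z))\mid z\in N\}\subset W
\]
is a closed lagrangian submanifold, which we identify with $N$. By a \emph{disc} we mean a smooth map $w=(u,y):(D,\partial D)\to(W,L)$, and its \emph{area} is $\int_Dw^*\Omega$.

Fix an Ehresmann connection for $q$. Given a disc $w$ and $\zeta\in\partial D$, let $r\mapsto H(r,\zeta)$, $0\le r\le1$, be the horizontal lift of $r\mapsto y(r\zeta)$ with $H(1,\zeta)=u(\zeta)$. Then
\[
\gamma_w:=H(0,\cdot)
\]
is a loop in the leaf $q^{-1}(y(0))$. It depends continuously on $w$ in the $C^\infty$ topology, and precomposing $w$ with a rotation precomposes $\gamma_w$ with the same rotation.

\begin{lem}\label{lem:area}
The area of $w$ equals the action of $\gamma_w$. In particular it lies in $\Gamma(N)$.
\end{lem}

\begin{proof}
By Stokes' theorem,
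\[
\int_Du^*\omega-\int_{\gamma_w}\lambda=\int_{[0,1]\times\partial D}H^*\omega=\int_{[0,1]\times\partial D}(q\circ H)^*\omega_Q=\int_Dy^*\omega_Q.\qedhere
\]
\end{proof}

\subsection{The Phase of a Loop}

\begin{lem}\label{lem:phase}
Suppose that $\Gamma(N)\subset a\Z$ with $a>0$. Then there are a principal $\R/\Z$-bundle $P\to Q$ and a continuous map $\varphi$ from the space of leafwise loops to $P$ such that
\[
\varphi\big(\gamma(\cdot+s)\big)=\varphi(\gamma)+js
\]
for every $s\in\R/\Z$ and every leafwise loop $\gamma$ of action $ja$.
\end{lem}

\begin{proof}
Cover $Q$ by open sets $O_i$ over which $q$ has sections. Integrating $\lambda/a$ along leafwise paths which start on the chosen section gives smooth maps $\theta_i:q^{-1}(O_i)\to\R/\Z$. The differences $\theta_i-\theta_{i'}$ are constant on leaves, so they form a cocycle on $Q$. Let $P$ be the bundle it defines. The $\theta_i$ then glue to a map $\Theta:N\to P$ over $Q$.

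If $\gamma$ has action $ja$, then $\Theta\circ\gamma$ is a loop of degree $j$ in a fiber of $P$. Choose an origin in this fiber, lift the loop to $\tilde\theta:\R\to\R$, and set
\[
\varphi(\gamma)=\int_0^1\tilde\theta(t)\,dt \pmod 1.
\]
As a point of $P$, this depends on neither the origin nor the lift, and it is continuous in $\gamma$. The stated formula follows from $\tilde\theta(t+1)=\tilde\theta(t)+j$.
\end{proof}

Note that $P$ is a closed manifold of dimension $2m+1$, whatever the dimension of the leaves.

\section{Examples via Reduction}\label{sec:examples}

We now construct the submanifolds which give the lower bounds. They are assembled from reductions whose quotient is $\C^*$.

\subsection{Blocks}

\begin{defn}
A \emph{block} of \emph{rank} $r$ and \emph{cost} $\kappa$ is a submanifold $C\subset\C^r$ of dimension $r+1$, together with a proper surjective submersion $f:C\to\C^*$ with connected fibers, such that
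\[
f^*\lambda=\lambda|_C\qquad\text{and}\qquad |z|^2=\kappa|f(z)|^2\ \text{ for } z\in C.
\]
\end{defn}

\begin{ex}[Toric blocks]
For $r\ge1$ let $C=\{|z_1|=\dots=|z_r|\neq0\}$ and
\[
f(\rho e^{i\theta_1},\dots,\rho e^{i\theta_r})=\rho e^{i(\theta_1+\dots+\theta_r)}.
\]
Both $\lambda|_C$ and $f^*\lambda$ equal $\frac12\rho^2\sum d\theta_i$. The cost is $r$, and the fibers are tori $T^{r-1}$.
\end{ex}

\begin{ex}[Spherical blocks]
For $r\ge2$ let $C=\{\rho e^{i\theta}x\mid\rho>0,\ \theta\in\R,\ x\in\R^r,\ |x|=1\}$. This is the cone over the classical lagrangian $(S^1\times S^{r-1})/\pm1$; see \cite{W}. Put
\[
f(\rho e^{i\theta}x)=\tfrac{1}{\sqrt2}\,\rho e^{2i\theta}.
\]
Both $\lambda|_C$ and $f^*\lambda$ equal $\frac12\rho^2d\theta$. The fibers are spheres $S^{r-1}$, and the cost is $2$ in every rank.
\end{ex}

\subsection{Lifting a Sphere}
A product of blocks has quotient $(\C^*)^{m+1}$. To fit a round sphere into it we use the following form of Traynor's trick \cite{T}.

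\begin{lem}\label{lem:sigma}
For all $a,\varepsilon>0$ there is a symplectomorphism $\sigma$ of $\C$ such that
\[
0<\pi|\sigma(\xi)|^2\le\pi|\xi|^2+\varepsilon\qquad\text{whenever }\pi|\xi|^2\le a.
\]
\end{lem}

\begin{proof}
Use the coordinates $t=\pi|\xi|^2$ and $\theta\in\R/\Z$, in which $\omega=dt\wedge d\theta$. Let $\delta>0$. Choose a smooth function $g$ on $\R/\Z$ with $g(0)=0$, $g'(0)=-(a+1)$ and $g'\le\delta$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes near $0$ and equals $1$ on $[\delta,\infty)$. The Hamiltonian vector field
\[
\chi(t)g'(\theta)\,\partial_t-\chi'(t)g(\theta)\,\partial_\theta
\]
is complete on $\C$, and its time-one map $\psi$ increases $t$ by at most $\delta$.

The ray $\theta=0$ is invariant, and on it $\dot t=-(a+1)\chi(t)$. Hence the point $\xi_0$ of this ray with $t=a+1$ satisfies $\pi|\psi(\xi_0)|^2\le\delta$. The map $\sigma=\psi-\psi(\xi_0)$ vanishes only at $\xi_0$, and
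\[
\sqrt\pi\,|\sigma(\xi)|\le\sqrt{\pi|\xi|^2+\delta}+\sqrt\delta.
\]
It remains to take $\delta$ small.
\end{proof}

\begin{prop}\label{prop:examples}
Let $(C_j,f_j)$, $0\le j\le m$, be blocks whose ranks add up to $n$, with costs $\kappa_j$ and fibers $F_j$. For all $a,\varepsilon>0$ there is a closed regular coisotropic submanifold $N\subset\C^n$ of dimension $n+m$, contained in $\prod C_j$, with the following properties:
\begin{enumerate}[(i)]
\item $(N,\omega|_N)$ is isomorphic to $\big(S^{2m+1}(a)\times\prod F_j,\ \omega\oplus0\big)$, so its leaves are diffeomorphic to $S^1\times\prod F_j$;
\item $A(N)=a$;
\item $\sum_j\pi|f_j|^2\le a+(m+1)\varepsilon$ on $N$.
\end{enumerate}
In particular, $N$ can be chosen inside $B^{2n}(R)$ whenever $R>a\max_j\kappa_j$.
\end{prop}

\begin{proof}
Let $f:\prod C_j\to(\C^*)^{m+1}$ be the product of the $f_j$. Let $\Sigma$ be the image of $S^{2m+1}(a)$ under $\sigma\times\dots\times\sigma$, with $\sigma$ as in Lemma~\ref{lem:sigma}, and put $N=f^{-1}(\Sigma)$. This is a closed manifold of dimension $n+m$, and (iii) follows from the lemma.

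The sphere $\Sigma$ bounds a ball in $(\C^*)^{m+1}$, so the bundle $f$ is trivial over $\Sigma$. Since $f^*\omega=\omega$ on $\prod C_j$, we obtain (i). The kernel of $\omega|_N$ therefore has dimension $n-m$, which is the codimension of $N$. Thus $N$ is coisotropic, and it is regular with leaf space $\CP^m$.

Finally, $f^*\lambda=\lambda$ shows that a leafwise loop has the same action as its image in $\Sigma$. This image lies on a characteristic circle of action $a$ and can have any degree. Hence $\Gamma(N)=a\Z$.
\end{proof}

\section{Discs on the Reduction Relation}\label{sec:discs}

This section contains the analytic part of the paper. The following example shows what we are aiming for.

\begin{ex}
Let $N=S^1(a)^n$, and consider discs $u$ with boundary on $N$ for which $u(\zeta)-v\bar\zeta$ is holomorphic for some $v\in\C^n$. The boundary values of $\zeta u_i$ extend to a holomorphic function which takes the value $v_i$ at $0$. If $u$ is null-homotopic, this function is a multiple of an automorphism of $D$, so $v$ ranges over the open polydisc $\{\pi|v_i|^2<a\}$. When exactly $j$ of the $v_i$ approach the boundary, $j$ bubbles form and the remaining disc has area $-ja$.

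The boundary of the polydisc, a sphere of dimension $2n-1$, is thus divided into $n$ levels. On the $j$th level, the product of those $v_i$ which have maximal modulus is a map to a circle, equivariant for the rotations of $D$. By the Borsuk--Ulam theorem, fewer than $n$ such levels could not fill the sphere.
\end{ex}

We carry this out in general in several stages. Throughout the section we fix:
\begin{itemize}
\item a closed connected regular coisotropic $N\subset\C^n$ and a number $a>0$ with $\Gamma(N)\subset a\Z$;
\item a nonzero vector $k=(k_1,\dots,k_n)$ of nonnegative integers, for which we put
\[
|k|=\sum_ik_i,\qquad R=\max_{z\in N}\sum_ik_i\,\pi|z_i|^2,\qquad h=\lfloor R/a\rfloor;
\]
\item a prime $p$ greater than $h$ and greater than every $k_i$.
\end{itemize}
Let $G$ be the group of $p$th roots of unity. It acts on $\C$ by rotations, and hence on maps defined on $D$.

\subsection{The Equation}
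Choose an $\Omega$-compatible almost complex structure $J=i\oplus J_Q$ on $W$, and use the metric $\Omega(\cdot,J\cdot)$. For a disc $w$, let $\partial w$ and $\db w$ be the complex linear and antilinear parts of $dw$. We measure each by the length of its value on a unit vector, so that
\begin{equation}\label{eq:energy}
\int_Dw^*\Omega=\|\partial w\|_{L^2}^2-\|\db w\|_{L^2}^2.
\end{equation}

Let $V$ be the space of maps $v:\C\to\C^n$ with components
\[
v_i(\zeta)=\sum_{l=1}^{k_i}v_{il}\,\bar\zeta^{\,l}.
\]
It has complex dimension $|k|$, and we give it the $G$-invariant norm
\[
|v|^2=\|\db v\|^2_{L^2(D)}=\pi\sum_{i,l}l\,|v_{il}|^2.
\]
Since $p>k_i$ for all $i$, the group $G$ acts freely on $V\setminus\{0\}$.

A \emph{perturbation} is a smooth $G$-equivariant family of antilinear maps $\nu(v,\zeta,x):T_\zeta\C\to T_xW$, indexed by $V\times\C\times W$, which vanishes for $v=0$ and satisfies $|\nu|\le\varepsilon$. The constant $\varepsilon>0$ is fixed in the next lemma. A \emph{solution} is a pair $(v,w)$, consisting of $v\in V$ and a disc $w=(u,y)$, such that
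\begin{equation}\label{eq:CR}
\db w=(\db v,0)+\nu(v,\zeta,w).
\end{equation}
The group $G$ acts on the set of solutions.

\begin{lem}\label{lem:bound}
If $\varepsilon$ is small enough, every solution satisfies $\|\db w\|^2_{L^2}<(h+1)a$, and hence has area at least $-ha$. Moreover, $|v|$ and $\sup|u|$ are bounded independently of the solution and of $\nu$.
\end{lem}

\begin{proof}
For $1\le l\le k_i$, let $\hat v_{il}$ be the Fourier coefficient of $u_i|_{\partial D}$ of frequency $-l$. These numbers define an element $\hat v\in V$. By Stokes' theorem,
\[
\hat v_{il}=\frac1{2\pi i}\int_{\partial D}u_i\,\zeta^{l-1}d\zeta=\frac1\pi\int_D\frac{\partial u_i}{\partial\bar\zeta}\,\zeta^{l-1},
\]
so \eqref{eq:CR} gives $|\hat v_{il}-v_{il}|\le\varepsilon$. Since $u(\partial D)\subset N$, Parseval's identity gives
\[
|\hat v|^2\le\pi\sum_ik_i\sum_l|\hat v_{il}|^2\le\int_0^1\sum_ik_i\,\pi\big|u_i(e^{2\pi it})\big|^2dt\le R.
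\]
Hence $|v|$ and $\|\db w\|_{L^2}$ are at most $\sqrt R+C\varepsilon$, where $C$ depends only on $k$. As $R<(h+1)a$, the first claim holds for small $\varepsilon$. The area lies in $a\Z$ by Lemma~\ref{lem:area}, so \eqref{eq:energy} shows that it is at least $-ha$.

Finally, $\db u$ is uniformly bounded, and so is its Cauchy transform. The difference between $u$ and this transform is holomorphic and is uniformly bounded on $\partial D$. The maximum principle now bounds $u$.
\end{proof}

\subsection{Compactness}
Let $\cS$ be the set of solutions of area at most $0$, in all homotopy classes. Let $\cS_j$ consist of those of area $-ja$, and put $\cS_{\ge j}=\bigcup_{i\ge j}\cS_i$. By Lemma~\ref{lem:bound},
\[
\cS=\cS_0\sqcup\cS_1\sqcup\dots\sqcup\cS_h.
\]
We give $\cS$ the $G$-invariant metric $|v-v'|+\|\operatorname{dist}(w,w')\|_{L^2(D)}$. This metric ignores bubbles, which is why we will not need to study their moduli.

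\begin{lem}\label{lem:compact}
Each $\cS_{\ge j}$ is compact. On each $\cS_j$, the metric topology is the $C^\infty$ topology.
\end{lem}

\begin{proof}
Write $\eta_v(\zeta,x)=(\db v,0)+\nu(v,\zeta,x)$. Following \cite{G}, define an almost complex structure on $\C\times W$ by
\[
\widetilde J_v(\xi,X)=\big(i\xi,\ JX-2J\eta_v\xi\big).
\]
Then $(v,w)$ is a solution exactly when the graph $\zeta\mapsto(\zeta,w(\zeta))$ is $\widetilde J_v$-holomorphic. By Lemma~\ref{lem:bound}, the parameters $v$ and the graphs stay in fixed compact sets. For large $K$, the form $K\omega\oplus\Omega$ therefore tames all the relevant $\widetilde J_v$ near the graphs. The graphs have boundary on the lagrangian $\partial D\times L$, and their energy is $K\pi+\int_Dw^*\Omega\le K\pi$.

Given a sequence in $\cS$, pass to a subsequence on which the area is constant and $v$ converges. By Theorem~\ref{thrm:bubbling}, a further subsequence converges to a solution away from finitely many points of $D$. By bounded convergence, it converges in our metric. The area of the limit is at most the common area of the terms, which proves the first claim. If the two areas are equal, then no energy is lost and the convergence is in $C^\infty$. This proves the second claim.
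\end{proof}

The levels other than $\cS_0$ are small from the point of view of equivariant cohomology. We write $x_i$ for the generator of $H^i(BG;\F_p)$ fixed in Appendix~\ref{app}.

\begin{lem}\label{lem:end}
There is an invariant open set $\cU\subset\cS$ containing $\cS_{\ge1}$ such that $x_i=0$ in $H^*_G(\cU;\F_p)$ for all $i\ge2h(m+1)$.
\end{lem}

\begin{proof}
If $h=0$, take $\cU=\emptyset$. Otherwise let $1\le j\le h$. By Lemmas~\ref{lem:area}, \ref{lem:phase} and \ref{lem:compact}, the map
\[
\cS_j\to P,\qquad (v,w)\mapsto\varphi(\gamma_w),
\]
is continuous, and it is equivariant if the rotation by $s\in\R/\Z$ acts on $P$ as translation by $-js$. Because $0<j<p$, this action of $G$ on $P$ is free. As $\dim P=2m+1$, we have $H_G^{2m+2}(P;\F_p)=0$.

The set $\cS_j$ is closed in the open set $\cS\setminus\cS_{\ge j+1}$. By fact (d) of Appendix~\ref{app}, our map extends equivariantly to an open neighborhood $\cU_j$ of $\cS_j$ in $\cS$. Hence $x_2^{m+1}$ vanishes on $\cU_j$. By fact (c), $x_2^{h(m+1)}$ vanishes on $\cU=\cU_1\cup\dots\cup\cU_h$. Every $x_i$ with $i\ge2h(m+1)$ is a multiple of this class.
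\end{proof}

\subsection{Null-Homotopic Solutions}
Let $\cD$ be the component containing the constant maps in the Banach manifold of $W^{1,4}$ maps $(D,\partial D)\to(W,L)$. Solutions of \eqref{eq:CR} of this class are smooth by elliptic regularity. Put
\[
\cM=\cS\cap(V\times\cD).
\]
By Lemma~\ref{lem:compact}, $\cM$ is open and closed in $\cS_0$, and hence open in $\cS$.

An element of $\cS$ with $v=0$ is a $J$-holomorphic disc of nonpositive area, so it is constant. Thus the zero set of the projection $v:\cS\to V$ is a copy of $N$, contained in $\cM$. The group $G$ acts trivially on this copy and freely on its complement.

\begin{lem}\label{lem:manifold}
The perturbation $\nu$ can be chosen so that $\cM$ is cut out transversally, and is then a smooth $G$-manifold of dimension $d+2|k|$. For small $\delta>0$, the subset $\{|v|\le\delta\}$ of $\cM$ is equivariantly diffeomorphic to $N\times\{v\in V\mid |v|\le\delta\}$, by a map which commutes with the projections to $V$ and is the identity over $0$.
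\end{lem}

\begin{proof}
At a constant disc with $v=0$, the linearization of \eqref{eq:CR} in the variable $w$ is the standard operator $\db$ on maps $(D,\partial D)\to(\C^d,\R^d)$. It is surjective, and its kernel consists of the constants. So for every $\nu$ the equation is transverse along $N$, and $v:\cM\to V$ is a submersion there. Since $\cD$ is connected, the full linearization has index $d+2|k|$ everywhere.

Now let $(v,w)$ be a solution with $v\ne0$. The $G$-orbit of $v$ is free and the graph of $w$ is embedded. Hence any smooth $(0,1)$-form along $w$ is the restriction of an equivariant variation of $\nu$ supported away from $v=0$: extend the form near $\{v\}\times\operatorname{graph}(w)$ and sum over $G$. The equation is thus transverse when $\nu$ is regarded as a variable. By the usual application of the Sard--Smale theorem \cite[Sections 3.2 and 8.3]{MS}, it is transverse for generic $\nu$.

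Since $\cS$ is compact, the sets $\{|v|\le\delta\}\subset\cS$ form a basis of compact neighborhoods of $N$. For small $\delta$ such a set lies in $\cM$, and $v$ is a proper submersion on it. Parallel transport along rays in $V$, for an invariant connection, gives the required diffeomorphism.
\end{proof}

We fix such a $\nu$ from now on.

\subsection{Counting the Levels}
Let $\oo$ be the orientation local system of $\cM$ with coefficients in $\F_p$. Since $V$ is a complex representation, $\oo$ restricts on $N$ to the orientation system of $N$, with trivial $G$-action. Let $\mu\in H^d(N;\oo)\cong\F_p$ be a generator.

\begin{prop}\label{prop:count}
Let $0\le\ell<2|k|$, with $\ell=0$ if $p$ is odd. Suppose that some class $\alpha\in H^{d+\ell}_G(\cM;\oo)$ restricts to $x_\ell\,\mu$ on $N$. Then
\[
2h(m+1)\ge2|k|-\ell.
\]
\end{prop}

\begin{proof}
Take $\cU$ and $\delta$ from Lemmas~\ref{lem:end} and \ref{lem:manifold}. The set $\cM\setminus\cU$ is compact, being closed in the compact subset $\cS\setminus\cU$ of $\cS_0$. Choose a smooth proper invariant function $\tau:\cM\to[0,\infty)$, and a regular value $T$ greater than all values of $\tau$ on $\cM\setminus\cU$ and on $\{|v|\le\delta\}$. Then
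\[
Z=\{\tau\le T,\ |v|\ge\delta\}\subset\cM
\]
is a compact manifold with a free $G$-action. Its boundary is the disjoint union of
\[
Z_0=\{|v|=\delta\}\cong N\times S^{2|k|-1}\qquad\text{and}\qquad Z_1=\{\tau=T\}\subset\cU.
\]

Consider the class $\beta=x_{2|k|-1-\ell}\,\alpha$, which has degree $\dim Z-1$. The inclusion of $Z_0$ in $\cM$ is equivariantly homotopic to the projection $Z_0\to N$. Hence $\beta$ restricts to $x_{2|k|-1}\,\mu$ on $Z_0/G=N\times(S^{2|k|-1}/G)$. By fact (b), it is nonzero on the fundamental class of $Z_0/G$. By fact (f), it is then nonzero on the fundamental class of $Z_1/G$ as well. So $x_{2|k|-1-\ell}$ does not vanish on $\cU$, and Lemma~\ref{lem:end} gives $2|k|-1-\ell<2h(m+1)$.
\end{proof}

\section{Capacities}\label{sec:cap}

To apply Proposition~\ref{prop:count} we must produce the class $\alpha$. We do this in two ways, and then compare the outcome with the examples of Section~\ref{sec:examples}.

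\begin{rmk}\label{rmk:reduce}
To prove an inequality $A(N)\le M$ with $M\ge0$, it suffices to treat one connected component of $N$, and to show that $a\le M$ whenever $a>0$ and $\Gamma(N)\subset a\Z$. Indeed, passing to a component cannot decrease the minimal action. For connected $N$, Lemma~\ref{lem:group} leaves three cases. If $\Gamma(N)$ is dense, then $A(N)=0$. If it is infinite cyclic, we may take $a=A(N)$. If it is zero, then every $a$ is allowed, which is a contradiction.
\end{rmk}

\subsection{Aspherical Leaves}

\begin{lem}\label{lem:we}
If $N$ is connected and its leaves are aspherical, the inclusion $N\to\cD$ of the constant discs is a weak homotopy equivalence.
\end{lem}

\begin{proof}
We may replace $W^{1,4}$ maps by continuous ones. Since $\C^n$ is convex, forgetting the values of $u$ in the interior of $D$ is a homotopy equivalence. We are left with the space of pairs $(\gamma,y)$, where $y:D\to Q$ and $\gamma:\partial D\to N$ lifts $y|_{\partial D}$.

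The projection $(\gamma,y)\mapsto y$ is a Serre fibration, and the space of maps $D\to Q$ deformation retracts onto the constants. So our space is weakly equivalent to the space of continuous leafwise loops. The component of the latter which contains $N$ is a bundle over $Q$, whose fiber is the space $\Lambda_0F$ of contractible free loops in a leaf $F$.

The fiber of the evaluation map $\Lambda_0F\to F$ is the identity component of the based loop space of $F$, and this is weakly contractible when $F$ is aspherical. Hence $F\to\Lambda_0F$ is a weak equivalence, and the claim follows by comparing the two bundles over $Q$.
\end{proof}

\begin{thrm}\label{thrm:asph}
Let $N\subset\C^n$ be a closed regular coisotropic submanifold of dimension $n+m$ with aspherical leaves. For every nonzero vector $k$ of nonnegative integers,
\[
\Big\lceil\frac{|k|}{m+1}\Big\rceil A(N)\ \le\ \max_{z\in N}\sum_ik_i\,\pi|z_i|^2.
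\]
\end{thrm}

\begin{proof}
By Remark~\ref{rmk:reduce} we may work in the setting of Section~\ref{sec:discs}, and we choose $p$ odd. The determinant lines of the linearizations of \eqref{eq:CR} form an equivariant real line bundle over all of $V\times\cD$ \cite[Appendix A.2]{MS}. On $\cM$ this bundle is the top exterior power of $T\cM$. Thus $\oo$ extends to an equivariant local system on $V\times\cD$.

By Lemma~\ref{lem:we} and fact (e), the restriction map
\[
H^d_G(V\times\cD;\oo)\to H^d_G(N;\oo)
\]
is an isomorphism. So $\mu$ extends to $V\times\cD$, and in particular to $\cM$. Proposition~\ref{prop:count} with $\ell=0$ gives $h(m+1)\ge|k|$. Hence $R\ge ha\ge\lceil|k|/(m+1)\rceil\,a$.
\end{proof}

\subsection{Arbitrary Leaves}
For general leaves we use a fiberwise form of Steenrod's construction of the square of a cohomology class. It extends $x_c\,\mu$ rather than $\mu$.

\begin{thrm}\label{thrm:general}
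Let $N\subset\C^n$ be a closed regular coisotropic submanifold of codimension $c\ge2$. Then
\[
2A(N)\le\max_{z\in N}\pi|z|^2.
\]
\end{thrm}

\begin{proof}
By Remark~\ref{rmk:reduce}, assume that $N$ is connected and $\Gamma(N)\subset a\Z$. Take $k=(1,\dots,1)$, so that $R=\max_N\pi|z|^2$, and suppose for a contradiction that $R<2a$. Then $h\le1$, and we may take $p=2$.

The fiber product $Y=N\times_QN$ is a closed manifold of dimension $d+c$, on which $G$ acts by exchanging the factors. The map
\[
\mathrm{ev}:\cM\to Y,\qquad(v,w)\mapsto\big(\gamma_w(1),\gamma_w(-1)\big),
\]
where $\pm1\in\partial D$, is continuous and equivariant. On $N$ it is the diagonal embedding.

Let $\vartheta\in H^{d+c}_G(Y;\F_2)$ be the image of the equivariant Thom class of a point of the diagonal. The tangent space of $Y$ at this point is the sum of the tangent space of the diagonal and $c$ copies of the sign representation. The mod $2$ Euler class of the second summand is $x_1^c=x_c$, so $\vartheta$ restricts to $x_c\,\mu$ on the diagonal. Applying Proposition~\ref{prop:count} to $\alpha=\mathrm{ev}^*\vartheta$ with $\ell=c$, we get
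\begin{equation}\label{eq:two}
2h(m+1)\ge2n-c=2m+c.
\end{equation}
This rules out $h=0$, and it rules out $h=1$ when $c\ge3$.

There remains the case $c=2$. We have $\Gamma(N)\neq0$, since otherwise we could choose $a>R$ above, which would give $h=0$ in \eqref{eq:two}. The leaves are therefore closed surfaces carrying a closed $1$-form which is not exact. Such a surface is neither $S^2$ nor $\R\mathbb P^2$, so it is aspherical. Theorem~\ref{thrm:asph} with $m=n-2$ now gives
\[
R\ge\lceil n/(n-1)\rceil\,A(N)=2A(N)\ge2a,
\]
a contradiction.
\end{proof}

\subsection{The Ball}
We can now answer the two questions of the introduction.

\begin{thrm}\label{thrm:ball}
For $n\le d\le 2n-2$ we have $\cA^d(B^{2n})=\pi/2$.
\end{thrm}

\begin{proof}
The upper bound is Theorem~\ref{thrm:general}. For the lower bound, apply Proposition~\ref{prop:examples} to one spherical block of rank $c=2n-d\ge2$ and $m$ toric blocks of rank $1$. The largest cost is $2$, so every $a<\pi/2$ occurs as a minimal action in $B^{2n}$.
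\end{proof}

\begin{thrm}\label{thrm:ball-asph}
For $n\le d\le 2n-1$ we have
\[
\cA^d_{\asph}(B^{2n})=\frac{\pi}{\lceil n/(d-n+1)\rceil}.
\]
The value is the same if the leaves are required to be tori.
\end{thrm}

\begin{proof}
The upper bound is Theorem~\ref{thrm:asph} with $k=(1,\dots,1)$. For the lower bound, write $n$ as a sum of $m+1$ positive integers, none greater than $\lceil n/(m+1)\rceil$. Apply Proposition~\ref{prop:examples} to toric blocks of these ranks. The resulting leaves are tori.
\end{proof}

\subsection{Some Consequences}
When $m\ge1$, the minimal action may be determined by the form $\omega|_N$ alone. This leads to embedding obstructions which have no lagrangian counterpart.

\begin{cor}
Let $m\ge1$, $l\ge2$ and $n=m+l+1$. There is an embedding of $S^{2m+1}(a)\times S^l$ into $B^{2n}(R)$ which pulls $\omega$ back to $\omega\oplus0$ if and only if $R>2a$.
\end{cor}

\begin{proof}
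For $R>2a$, use Proposition~\ref{prop:examples} as in the proof of Theorem~\ref{thrm:ball}. Conversely, let $N$ be the image of such an embedding. The kernel of $\omega|_N$ has dimension $l+1$, which is the codimension of $N$. So $N$ is a regular coisotropic submanifold with leaves $S^1\times S^l$. The fundamental group of a leaf is generated by a Hopf circle, which bounds a disc of area $a$ inside $N$. Hence $A(N)=a$, and Theorem~\ref{thrm:general} gives $R>2a$.
\end{proof}

Next let $E(b)=\{\sum\pi|z_i|^2/b_i<1\}$, where $0<b_1\le\dots\le b_n$. For a nonempty set $I\subset\{1,\dots,n\}$ put $b_I=\big(\sum_{i\in I}1/b_i\big)^{-1}$.

\beg{cor}\label{cor:ellipsoid}
For every partition of $\{1,\dots,n\}$ into nonempty sets $I_0,\dots,I_m$,
\[
\min_jb_{I_j}\ \le\ \cA^{n+m}_{\asph}(E(b))\ \le\ \min\big\{b_1,\ (m+1)\,b_{\{1,\dots,n\}}\big\}.
\]
In particular, if the $b_{I_j}$ are all equal, the capacity is their common value.
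\end{cor}

\begin{proof}
On the product of the toric blocks in the coordinates $I_0,\dots,I_m$ we have
\[
\sum_i\pi|z_i|^2/b_i=\sum_j\pi|f_j|^2/b_{I_j}.
\]
The lower bound therefore follows from Proposition~\ref{prop:examples}. For the upper bound, apply Theorem~\ref{thrm:asph} first with $k=(1,0,\dots,0)$ and then with $k_i=\lfloor T/b_i\rfloor$. The second choice gives $A(N)\sum_i\lfloor T/b_i\rfloor\le(m+1)T$, and we let $T\to\infty$.
\end{proof}

\begin{rmk}
For $m=0$, this is the formula for the lagrangian capacity of an ellipsoid conjectured in \cite{CM}. That case has been treated by other methods in \cite{P} and \cite{FL}, and we claim only a different proof of it.
\end{rmk}

Finally, we sharpen the bound of \cite{Z2} when the leaves are aspherical. Normalize $\CP^n$ so that lines have area $\pi$. The minimal action of $N\subset\CP^n$ is defined using the areas of all discs in $\CP^n$ with boundary in a leaf.

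\begin{cor}\label{cor:cpn}
If $N\subset\CP^n$ is a closed regular coisotropic submanifold of dimension $n+m$ with aspherical leaves, then
\[
A(N)\le\frac{\pi}{\lceil(n+1)/(m+1)\rceil}.
\]
\end{cor}

\begin{proof}
As in \cite{Z2}, let $\widehat N\subset S^{2n+1}(\pi)$ be the preimage of $N$ under the Hopf map. This is a regular coisotropic submanifold of $\C^{n+1}$ with the same leaf space as $N$. Its leaves are circle bundles over those of $N$, and so are aspherical. A leafwise loop in $\widehat N$ bounds a disc in the sphere, and this disc projects to a disc of the same area with boundary in a leaf of $N$. Thus $A(N)\le A(\widehat N)$, and we apply Theorem~\ref{thrm:asph} to $\widehat N$ with $k=(1,\dots,1)$.
\end{proof}

\section{Further Directions}\label{sec:further}

For a general ellipsoid, our upper and lower bounds need not agree. The best lower bound in Corollary~\ref{cor:ellipsoid} solves a bin packing problem, in which the numbers $1/b_i$ are distributed among $m+1$ bins. The upper bounds of Theorem~\ref{thrm:asph} are necessary conditions for such a packing to exist.

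\begin{ques}
Is $\cA^{n+m}_{\asph}(E(b))$ always the maximum of $\min_jb_{I_j}$ over all partitions into $m+1$ parts?
\end{ques}

The extremal examples also deserve study. Those of Section~\ref{sec:examples} all have leaf space $\CP^m$, while the proof of Lemma~\ref{lem:end} uses only the dimension of the leaf space.

\begin{ques}
Which symplectic manifolds $Q$ occur as leaf spaces of regular coisotropic submanifolds of $B^{2n}$ whose minimal action is arbitrarily close to the values in Theorems~\ref{thrm:ball} and \ref{thrm:ball-asph}?
\end{ques}

\appendix
\section{Bubbling and Equivariant Cohomology}\label{app}

We state here the standard results used in Sections~\ref{sec:discs} and \ref{sec:cap}.

\subsection{Convergence Modulo Bubbling}
The following is \cite[Theorem 4.6.1]{MS}. It is stated there for a compact target, but the proof only uses that the curves stay in a compact set.

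\begin{thrm}\label{thrm:bubbling}
Let $X$ be a symplectic manifold with a compact lagrangian submanifold $\Lambda$, and let $J_i$ be tame almost complex structures converging in $C^\infty_{\mathrm{loc}}$ to a tame $J$. Let $w_i:(D,\partial D)\to(X,\Lambda)$ be $J_i$-holomorphic discs of bounded energy, with images in a fixed compact set. After passing to a subsequence, there are a $J$-holomorphic disc $w:(D,\partial D)\to(X,\Lambda)$, a finite set $\Delta\subset D$ and numbers $e_\zeta>0$ for $\zeta\in\Delta$, such that $w_i\to w$ in $C^\infty$ on compact subsets of $D\setminus\Delta$ and the energies satisfy
\[
\lim_iE(w_i)=E(w)+\sum_{\zeta\in\Delta}e_\zeta.
\]
\end{thrm}

\subsection{Cyclic Groups of Prime Order}
Let $G$ have prime order $p$. For a $G$-space $X$, we write $H^*_G(X)$ for the singular cohomology of $EG\times_GX$, with coefficients in $\F_p$ or in an equivariant local system of $\F_p$-vector spaces.

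\begin{enumerate}[(a)]
\item Each $H^i(BG;\F_p)$ is one-dimensional. We choose generators $x_i$ with $x_0=1$ and $x_{i+2}=x_ix_2$. For $p=2$ we have $x_i=x_1^i$.
\item If $G$ acts freely on a manifold $X$, then $H^*_G(X)=H^*(X/G)$. For a free linear action on $S^{2r-1}$, the class $x_{2r-1}$ generates $H^{2r-1}(S^{2r-1}/G;\F_p)$.
\item If $X$ is covered by invariant open sets $X_1,\dots,X_h$, and $\xi_j\in H^*_G(X;\F_p)$ vanishes on $X_j$, then $\xi_1\cdots\xi_h=0$.
\item Let $X$ be a metrizable $G$-space, $X'\subset X$ a closed invariant subset, and $P$ a closed smooth $G$-manifold. Every continuous equivariant map $X'\to P$ extends equivariantly to a neighborhood of $X'$. To see this, embed $P$ in a representation of $G$, extend the map by Tietze's theorem, average over $G$, and apply an equivariant tubular retraction.
\item An equivariant map which is a weak homotopy equivalence of the underlying spaces induces an isomorphism on $H^*_G$, for any equivariant local system on the target.
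\item If $X$ is a compact manifold with boundary and $\oo$ is its orientation system, then every class in $H^{\dim X-1}(X;\oo)$ vanishes on the twisted fundamental class of $\partial X$.
\end{enumerate}

\end{document}
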